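\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\def\qed{\hfill \rule{4pt}{7pt}\medskip}
\def\pf{\noindent {\it Proof.}\hskip 4pt}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf On a recurrence for self-conjugate\\[3pt] $(s,s+1,\ldots,s+k)$-core partitions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} Yan, Yu and Zhou proved the conjecture of Cho, Huh and Sohn that there are as many self-conjugate $(s,s+1,\ldots,s+k)$-core partitions as symmetric $(s,k)$-Dyck paths. We give a short proof that does not depend on the parities of $s$ and $k$. We cut the set of diagonal hook lengths at its first long gap and reflect the second piece. This shows that the cores satisfy the obvious recurrence for the paths.

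\section{Introduction}

A {\em partition} $\lambda$ is a finite, possibly empty, weakly decreasing sequence of positive integers, drawn as a Young diagram with $\lambda_i$ boxes in row $i$. It is {\em self-conjugate} if the diagram is symmetric about its main diagonal. The {\em hook length} of a box is one more than the number of boxes to its right in its row or below it in its column. We call $\lambda$ a {\em $t$-core} if $t$ divides none of its hook lengths, and a {\em $(t_1,\ldots,t_m)$-core} if it is a $t_i$-core for every $i$.

For coprime $s$ and $t$, the $(s,t)$-cores were counted by Anderson \cite{And}, and the self-conjugate ones by Ford, Mai and Sze \cite{FMS}. Yang, Zhong and Zhou \cite{YZZ} found that $(s,s+1,s+2)$-cores are counted by the Motzkin numbers. More generally, Amdeberhan and Leven \cite{AL} matched $(s,s+1,\ldots,s+k)$-cores with the following paths.

An {\em $(s,k)$-Dyck path} is a sequence of steps
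\[
U=(k/2,1),\qquad D=(k/2,-1),\qquad H_\ell=(\ell,0)\quad (\ell=1,\ldots,k-1)
\]
that leads from $(0,0)$ to $(s,0)$ and stays weakly above the $x$-axis. We call $s$ its {\em length}. The path is {\em symmetric} if it is fixed by the reflection in the line $x=s/2$, which reverses the sequence and exchanges $U$ with $D$. Our subject is the following theorem, conjectured by Cho, Huh and Sohn \cite{CHS}.

\begin{thm}[Yan, Yu and Zhou \cite{YYZ}]\label{main}
Let $s$ and $k$ be positive integers. There are exactly as many self-conjugate $(s,s+1,\ldots,s+k)$-cores as symmetric $(s,k)$-Dyck paths.
\end{thm}

The proof in \cite{YYZ} passes from cores to order ideals, then to paths that may cross the axis, and then to symmetric paths. The last step takes three bijections, chosen according to the parities of $s$ and $k$, each with five cases. We know of no other proof for general $k$. Later, Cho, Huh and Sohn \cite{CHS2} deduced a closed formula from the theorem, and Cho and Huh \cite{CH} encoded a wider class of self-conjugate cores by restricted free Motzkin paths, again in three parity cases.

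The closest earlier argument to ours is the proof for $k=2$ in \cite{CHS}, which checks one recurrence on both sides. We follow that plan, and we decompose the paths as is done there. The new step is the decomposition of the cores in Lemma \ref{gap} and Theorem \ref{corerec}. In \cite{CHS} a core is split at its largest diagonal hook length below $s$. We split it at the first place where $k$ consecutive odd numbers are missing from its diagonal hook lengths, and this works for all $s$ and $k$ at once. The only result we quote is the standard criterion for a self-conjugate partition to be a $t$-core.

\section{Proof of Theorem \ref{main}}

Fix $k\geq1$. We write $[a,b]$ for the set of integers $x$ with $a\leq x\leq b$, which is empty if $a>b$. For $n\geq1$, let
\begin{itemize}
\item $c(n)$ be the number of self-conjugate $(n,n+1,\ldots,n+k)$-cores;
\item $d(n)$ be the number of $(n,k)$-Dyck paths;
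\item $p(n)$ be the number of symmetric $(n,k)$-Dyck paths.
\end{itemize}
For $n\leq0$ put $c(n)=d(n)=p(n)=1$. Note that $d(1)=1$ as well.

Let $MD(\lambda)$ be the set of hook lengths on the main diagonal of $\lambda$. The map $MD$ is a bijection from self-conjugate partitions to finite sets of positive odd integers.

\begin{thm}[{\cite[Proposition 3]{FMS}}]\label{fms}
A self-conjugate partition $\lambda$ is a $t$-core exactly when both of the following hold:
\begin{itemize}
\item[\upshape(i)] $h-2t\in MD(\lambda)$ for every $h\in MD(\lambda)$ with $h>2t$;
\item[\upshape(ii)] $2t$ does not divide $h+h'$ for any $h,h'\in MD(\lambda)$, equal or not.
\end{itemize}
\end{thm}

\begin{definition}
Let $s\geq1$, and let $M$ be a finite set of positive integers. Its {\em base} is $M\cap[1,s]$. We call $M$ {\em $s$-closed} if $[x-s-k,x-s]\subseteq M$ for every $x\in M$ with $x>s$.
\end{definition}

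Since its elements are positive, an $s$-closed set is disjoint from $[s+1,s+k]$.

\begin{definition}
For an integer $n$, let $\mathcal A_n$ be the family of sets $X\subseteq[1,n]$ such that $x+y\notin[n+1,n+k+1]$ for all $x,y\in X$, equal or not. In particular, $\mathcal A_n=\{\emptyset\}$ for $n\leq0$.
\end{definition}

The next lemma is the description of cores by order ideals in \cite{CHS,YYZ}, stated without the poset.

\begin{lem}\label{encode}
For $s\geq1$, the map $\lambda\mapsto M=\{x:2x-1\in MD(\lambda)\}$ is a bijection from self-conjugate $(s,s+1,\ldots,s+k)$-cores to $s$-closed sets with base in $\mathcal A_s$.
\end{lem}

\pf In terms of $M$, condition (i) says that $x-t\in M$ whenever $x\in M$ and $x>t$. Condition (ii) says that $t$ never divides $x+y-1$ for $x,y\in M$. Given (i), we can reduce $x$ and $y$ modulo $t$ to elements of $M\cap[1,t]$, so (ii) may be replaced by $x+y\neq t+1$. Hence the cores correspond to the finite sets $M$ of positive integers such that
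\begin{itemize}
\item[(a)] $x-t\in M$ whenever $x\in M$, $t\in[s,s+k]$ and $x>t$;
\item[(b)] $x+y\notin[s+1,s+k+1]$ for all $x,y\in M$.
\end{itemize}
Such a set contains no $x\in[s+1,s+k]$, for otherwise (a) with $t=x-1$ gives $1\in M$, and the sum $x+1$ violates (b). For a set $M$ disjoint from $[s+1,s+k]$, condition (a) says that $M$ is $s$-closed, and (b) says that its base is in $\mathcal A_s$. \qed

\subsection{On closed sets with a given base}

A {\em contact} of a path is a number $a$ such that $(a,0)$ is the origin or the end of a step. Contacts are integers, because equally many steps $U$ and $D$ precede them. A path of length $\ell\geq1$ is {\em prime} if its only contacts are $0$ and $\ell$. For $\ell<k$ the only prime path is $H_\ell$. For $\ell\geq k$ the prime paths are the paths $UPD$, where $P$ is any $(\ell-k,k)$-Dyck path. In both cases,
\begin{equation}\label{prime}
\text{there are $d(\ell-k)$ prime paths of length $\ell$, and $p(\ell-k)$ of them are symmetric.}
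\end{equation}

\begin{definition}
The {\em runs} of a finite set $X\subseteq\mathbb Z$ are the maximal nonempty intervals contained in it. The {\em weight} of $X$ is
\[
w(X)=\prod_{I\text{ a run of }X}d(|I|+1-k),\qquad w(\emptyset)=1.
\]
\end{definition}

Translations and reflections preserve the weight. Moreover, $w(X\cup Y)=w(X)w(Y)$ whenever $|x-y|\geq2$ for all $x\in X$ and $y\in Y$. The next two lemmas are a form of the decompositions used by Amdeberhan and Leven \cite{AL}, who follow Stanley and Zanello \cite{SZ}.

\begin{lem}\label{interval}
If $J$ is an interval, possibly empty, then $\sum_{X\subseteq J}w(X)=d(|J|+1)$.
\end{lem}

\pf We may take $J=[1,n-1]$ with $n\geq1$. Consider the $(n,k)$-Dyck paths whose set of contacts is $[0,n]\setminus X$. Two successive contacts at distance $\ell$ can be joined in $d(\ell-k)$ ways, by \eqref{prime}. This number is $1$ if $\ell=1$. Otherwise it is the factor of $w(X)$ belonging to the run of $\ell-1$ elements between the two contacts. So there are $w(X)$ such paths, and we sum over $X$. \qed

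\begin{lem}\label{base}
For $s\geq1$ and $X\subseteq[1,s]$, exactly $w(X)$ of the $s$-closed sets have base $X$.
\end{lem}

\pf We use induction on $|X|$. The least element of a nonempty $s$-closed set lies in its base, which settles the case $X=\emptyset$. Let $X\neq\emptyset$. Put $X^\circ=\{x:[x-k,x]\subseteq X\}$, so that $X^\circ$ is $X$ with the first $k$ elements of each run deleted, and with shorter runs deleted entirely.

A set with base $X$ can be written uniquely as $M=X\cup(s+M')$, where $M'$ is a finite set of positive integers. It is $s$-closed if and only if
\begin{equation}\label{shift}
[x-k,x]\subseteq M\quad\text{for all }x\in M'.
\end{equation}
For $x\leq s$, this says that the base of $M'$ is contained in $X^\circ$. Suppose that this holds. Then $1\notin M'$, so $s+1\notin M$. Thus, for $x>s$, the interval $[x-k,x]$ lies in $M$ if and only if it lies in $s+M'$. So the remaining cases of \eqref{shift} say that $M'$ is $s$-closed.

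As $|X^\circ|<|X|$, induction shows that there are $\sum_{Y\subseteq X^\circ}w(Y)$ choices for $M'$. This sum factors over the runs $I$ of $X$. By Lemma \ref{interval}, the factor belonging to $I$ is $d(\max(|I|-k,0)+1)=d(|I|+1-k)$. The product is $w(X)$. \qed

Lemmas \ref{encode} and \ref{base} give
\begin{equation}\label{csum}
c(n)=\sum_{X\in\mathcal A_n}w(X)
\end{equation}
for $n\geq1$. The formula also holds for $n\leq0$, where both sides are $1$.

\subsection{On the first gap of length $k$}

\begin{definition}
For a finite set $X$ of positive integers, let $g(X)$ be the least $j\geq0$ such that $X\cap[j+1,j+k]=\emptyset$. For $j\geq0$, put $\mathcal G_j=\{X\subseteq[1,j]:g(X)=j\}$.
\end{definition}

We find the total weight of $\mathcal G_j$ by counting translation classes in two ways, in the spirit of the cycle lemma.

\begin{lem}\label{gap}
For every $j\geq0$ we have $\sum_{X\in\mathcal G_j}w(X)=d(j)$.
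\end{lem}

\pf Since $\mathcal G_0=\{\emptyset\}$, we may assume that $j\geq1$. Let $\mathcal B$ be the family of sets $B\subseteq\mathbb Z$ that contain all sufficiently small integers, contain no sufficiently large ones, and satisfy $[x-j-k,x-j]\subseteq B$ for all $x\in B$. The last condition is equivalent to
\begin{equation}\label{holes}
y\notin B\ \Longrightarrow\ B\cap[y+j,y+j+k]=\emptyset.
\end{equation}
The family $\mathcal B$ is invariant under translation. Its members that contain $\mathbb Z_{\leq0}$ and are disjoint from $[j+1,j+k]$ are precisely the sets $\mathbb Z_{\leq0}\cup M$ with $M$ a $j$-closed set.

Each translation class has exactly one member $B$ whose least missing integer is $1$. By \eqref{holes}, this $B$ is disjoint from $[j+1,j+k]$. So these members are the sets $\mathbb Z_{\leq0}\cup M$ where $M$ is $j$-closed with base contained in $[2,j]$. By Lemmas \ref{base} and \ref{interval}, there are $d(j)$ classes.

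Each class also has exactly one member $B$ whose leftmost block of $k$ consecutive missing integers is $[j+1,j+k]$. This $B$ contains $\mathbb Z_{\leq0}$, because by \eqref{holes} a missing $y\leq0$ would produce such a block further left. So these members are the sets $\mathbb Z_{\leq0}\cup M$ where $M$ is $j$-closed with base in $\mathcal G_j$. By Lemma \ref{base}, there are $\sum_{X\in\mathcal G_j}w(X)$ classes. \qed

\begin{thm}\label{corerec}
For $s\geq1$,
\[
c(s)=\sum_{0\leq j\leq s/2}d(j)\,c(s-2j-k).
\]
\end{thm}

\pf Let $X\in\mathcal A_s$ and $j=g(X)$. We claim that $X\subseteq[1,s-j]$. Indeed, if some $x\in X$ lay in $[s+1-j,s]$, then $X$ would be disjoint from $[s+1-x,s+k+1-x]$. This interval has $k+1$ elements and begins in $[1,j]$, contrary to the minimality of $j$. Minimality also shows that $j=0$ or $j\in X$, and so $j\leq s/2$. Therefore
\begin{equation}\label{split}
X=X_1\cup X_2,\qquad X_1\in\mathcal G_j,\qquad X_2\subseteq[j+k+1,s-j].
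\end{equation}

Conversely, let $0\leq j\leq s/2$, and let $X$ be any set of the form \eqref{split}. Then $g(X)=j$ and $w(X)=w(X_1)w(X_2)$. An element of $X_1$ and an element of $X$ have sum at most $j+(s-j)=s$. So $X\in\mathcal A_s$ if and only if $x+y\notin[s+1,s+k+1]$ for all $x,y\in X_2$.

Put $n=s-2j-k$. The reflection $x\mapsto s+1-j-x$ carries $[j+k+1,s-j]$ onto $[1,n]$. It replaces a sum $x+y$ by $2(s+1-j)-(x+y)$, so it carries the forbidden sums $[s+1,s+k+1]$ onto $[n+1,n+k+1]$. Thus the allowed sets $X_2$ are exactly the reflections of the members of $\mathcal A_n$. Since reflection preserves weights, \eqref{csum} and Lemma \ref{gap} give
\[
\sum_{X\in\mathcal A_s,\ g(X)=j}w(X)=\Big(\sum_{X_1\in\mathcal G_j}w(X_1)\Big)\Big(\sum_{Z\in\mathcal A_n}w(Z)\Big)=d(j)\,c(s-2j-k).
\]
Summing over $j$ and using \eqref{csum} once more proves the theorem. \qed

\begin{example}
Take $s=20$, $k=4$ and $MD(\lambda)=\{1,3,5,7,9,25,29,49\}$, an example from \cite{YYZ}. Then $M=\{1,2,3,4,5,13,15,25\}$. Its base $X$ has $g(X)=5$, with $X_1=[1,5]$ and $X_2=\{13,15\}$. The reflection $x\mapsto16-x$ takes $X_2$ to $\{1,3\}\in\mathcal A_6$.
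\end{example}

For $k=2$ and even $s$, the following lemma and its proof appear in \cite{CHS}.

\begin{lem}\label{pathrec}
For $s\geq1$,
\[
p(s)=\sum_{0\leq j\leq s/2}d(j)\,p(s-2j-k).
\]
\end{lem}

\pf Sort the symmetric $(s,k)$-Dyck paths by their largest contact $j\leq s/2$. Such a path consists of an arbitrary $(j,k)$-Dyck path, a middle part of length $s-2j$, and the mirror image of the first part. If $s>2j$, the middle part is an arbitrary symmetric prime path, and \eqref{prime} gives $p(s-2j-k)$ choices for it. If $s=2j$, it is empty, and $p(-k)=1$. \qed

By Theorem \ref{corerec} and Lemma \ref{pathrec}, the numbers $c(s)$ and $p(s)$ satisfy the same recurrence for $s\geq1$. They agree for $s\leq0$, and $s-2j-k<s$ in every term. Hence $c(s)=p(s)$ for all $s$ by induction, which proves Theorem \ref{main}. \qed

\end{document}
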